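\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{result}[theorem]{Result}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Character Sums over Affine Subspaces: A Sharp Dimension Threshold and Its Application to Extractors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a polynomial $f$ over $\F_{p^n}$, the Weil bound gives cancellation in the additive character sum of $f$ over an affine $\F_p$-subspace only when the dimension exceeds $n/2$. We show that if the trace of $f$ has algebraic degree $t\ge 2$, then there is a power saving on every affine subspace of dimension at least $(1/t+\eps)n$. This holds in every characteristic, for all polynomials of degree up to a small power of $p^n$, whenever $n$ has no small prime factor. The constant $1/t$ is best possible when $p>t$. The proof covers almost all Frobenius powers by $t$ sets, each of which is linearly independent on the subspace and consists of boundedly many intervals. As an application, linear projections of $x^{1+p+\cdots+p^d}$ are affine extractors with exponentially small error and linear output length for dimension $(1/(d+1)+\eps)n$. For such $n$, this goes below the dimension $n/d+O(1)$ conjectured by Ben-Sasson and Kopparty.
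\end{abstract}

\section{Introduction}

In this paper, we study how large an affine subspace of a finite field must be for the trace of a polynomial to be equidistributed on it. The subspace is arbitrary. In particular, it need not be related to any polynomial basis of the field.

We begin by fixing notation. Let $p$ be a prime, $q=p^n$, and let $\Tr:\F_q\to\F_p$ be the trace. All subspaces of $\F_q$ are taken over $\F_p$. We write $\psi(z)=e^{2\pi i z/p}$ for $z\in\F_p$. The \emph{weight} of a nonnegative integer is the sum of its digits in base $p$. A function $F:\F_q\to\F_p$ is represented by a unique polynomial over $\F_q$ of degree less than $q$, its \emph{reduced polynomial}. The \emph{algebraic degree} of $F$ is the largest weight of an exponent in this polynomial. It equals the total degree of $F$ as a function on $\F_p^n$. For $f\in\F_q[X]$ and an affine subspace $A\subseteq\F_q$, put
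$$
S_A(f)=\frac{1}{|A|}\sum_{x\in A}\psi(\Tr f(x)).
$$
A map $\F_q\to\F_p^m$ is an \emph{affine extractor} for dimension $k$ with error $\eta$ if it sends the uniform distribution on each affine subspace of dimension at least $k$ to a distribution within statistical distance $\eta$ of uniform. A function $\F_q\to\F_p$ is an \emph{affine disperser} for dimension $k$ if it is nonconstant on each such subspace.

If $\Tr f$ has algebraic degree at least $2$, then completing the sum and applying the Weil bound \cite[Ch.~5]{LN} gives $|S_A(f)|\le(\deg f)\sqrt q/|A|$. This is trivial for $\dim A\le n/2$. Smaller subspaces have been treated under restrictions on the characteristic or on the shape of $f$. When $\deg f<p$, differencing leads to the multilinear sums of Bourgain and Glibichuk \cite{BG}. Ostafe \cite{O} estimated sums over affine subspaces also for certain polynomials of degree higher than $p$, with an application to Waring's problem. DeVos and Gabizon \cite{DG} and Ben-Sasson and Gabizon \cite{BSG} analyzed particular monomials on subspaces over a sufficiently large base field.

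The work closest to ours is that of Ben-Sasson and Kopparty \cite{BK}, which allows every $p$. They considered
\begin{equation}\label{eqn-BK}
x\mapsto\Tr\big(\alpha x^{1+p+\cdots+p^d}\big),\qquad\alpha\in\F_q^*.
\end{equation}
Apart from obstructions due to subfields, they proved that this is a disperser for dimension above $2n/5+10$ when $d=2$, and above $n/3+10$ when $d=3$. For $d=2$ they also obtained an extractor. They conjectured that \eqref{eqn-BK} is an extractor with exponentially small error for dimension $n/d+O(1)$, for every $d$. The general reduction of Cohen and Tal \cite{CT}, which turns dispersers of constant degree into extractors, is for constant error. Affine extractors for much smaller dimension are known, see for instance \cite{B,Li,LE}, but these are functions designed for the purpose. We do not improve their parameters. Our concern is with an arbitrary given polynomial.

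Our main result, Theorem~\ref{thm-main}, says that if $\Tr f$ has algebraic degree $t\ge2$ and $\deg f\le q^c$, then
$$
|S_A(f)|\le q^{-c}\quad\text{whenever}\quad\dim A\ge\Big(\frac1t+\eps\Big)n,
$$
provided that $n>1$ has no prime factor up to $C$. Here $c>0$ and $C$ depend only on $t$ and $\eps$. Thus the square-root barrier is passed for every $t\ge3$. Over $\F_{2^n}$ with $n$ a large prime, for example, $\Tr(x^7)$, $\Tr(x^{15})$ and $\Tr(x^{31})$ are extractors with exponentially small error at every rate above $1/3$, $1/4$ and $1/5$, respectively.

Section~\ref{sec2} studies the linear dependencies among the Frobenius powers restricted to a subspace and proves a covering theorem for them. Section~\ref{sec3} derives the main estimate and discusses its sharpness. Section~\ref{sec4} contains the applications, and Section~\ref{sec5} lists some questions that remain.

\section{The Frobenius matroid of a subspace and its covers by few intervals}\label{sec2}

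Let $V\subseteq\F_q$ be a linear subspace of dimension $k\ge1$. Let $\Fb$ be the algebraic closure of $\F_q$ and $\Vb=V\otimes_{\F_p}\Fb$. For $j\in\Z_n$, the map $x\mapsto x^{p^j}$ on $V$ extends to a linear form $e_j$ on $\Vb$. For $S\subseteq\Z_n$, define
$$
r(S)=\dim\operatorname{span}\{e_j\mid j\in S\}.
$$
This is the rank function of a matroid on $\Z_n$, and $S$ is \emph{independent} if $r(S)=|S|$. We call $Y$ a \emph{basis of $R$ over $Z$} if $Y\subseteq R$ and
$$
r(Z\cup R)=r(Z\cup Y)=r(Z)+|Y|.
$$
An \emph{interval} is a set of consecutive residues. We put $\partial S=|(S+1)\setminus S|$. For $S\ne\Z_n$, this is the number of maximal intervals in $S$. Complementation preserves $\partial$, and $\partial(S\cup S')\le\partial S+\partial S'$.

The first properties of $r$ are standard. Part (2) is the nonvanishing of a Moore determinant.

\begin{proposition}\label{prop-basic}
The following hold$:$
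\begin{itemize}
\item[$(1)$] $r(\Z_n)=k$, and $r(S+1)=r(S)$ for all $S$.
\item[$(2)$] If $\gcd(g,n)=1$, then $\{a,a+g,\ldots,a+(k-1)g\}$ is independent for all $a$.
\item[$(3)$] $r(S)\ge k|S|/n$ for all $S$.
\end{itemize}
\end{proposition}
\begin{proof}
(1) The $n$ Frobenius powers form a basis of the space of $\F_p$-linear maps $\F_q\to\Fb$, so their restrictions span the dual of $\Vb$. Moreover, $\sum c_je_j=0$ if and only if $\sum c_j^pe_{j+1}=0$.

(2) Let $m$ be least such that $e_{a+mg}$ is in the span of $e_a,\ldots,e_{a+(m-1)g}$. By (1), every later term is in the span of its $m$ predecessors. The progression exhausts $\Z_n$, so $k\le m$.

(3) Some interval of size $k$ contains at least $k|S|/n$ elements of $S$, and it is independent by (2).
\end{proof}

The next lemma is the only place where the prime factors of $n$ matter. It uses the familiar device of dilating a small set into an interval, as in \cite{BLR}.

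\begin{lemma}\label{lem-short}
Let $t\ge2$, $K\ge1$ and $G=(4t)^K$. Suppose that $n>1$ has no prime factor up to $G$ and that $k\ge n/t$. Then every union of $K$ intervals, each of size at most $n/(4tG)$, is independent.
\end{lemma}
\begin{proof}
Let $S$ be the union, and let the intervals start at $a_1,\ldots,a_K$. By Dirichlet's theorem on simultaneous approximation, there is $1\le g\le G$ such that each $ga_i$ is congruent modulo $n$ to an integer of absolute value at most $n/(4t)$. Hence $gS$ is represented by integers in $[-n/(4t),n/(2t)]$. Since $n>4t$, there are at most $3n/(4t)+1\le k$ such integers. As $g$ is invertible modulo $n$, the set $S$ lies in a progression of length $k$ with difference $g^{-1}$, and Proposition~\ref{prop-basic}(2) applies.
\end{proof}

For the rest of this section, fix $t\ge2$ and $\eps>0$, and put
\begin{equation}\label{eqn-G}
G=(4t)^{\lceil2/\eps\rceil+1}.
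\end{equation}
Assume that $n$ has no prime factor up to $G$, that $k\ge(1/t+\eps)n$, and that $w$ is an integer with $1\le w\le n/(8tG)$. Define
$$
W=\{0,1,\ldots,w-1\},\qquad E=\Z_n\setminus W.
$$
The set $W$ is independent. We write $\rho(S)=r(W\cup S)-w$ for $S\subseteq E$.

\begin{lemma}\label{lem-density}
For every $S\subseteq E$, we have $t\rho(S)\ge|S|$.
\end{lemma}
\begin{proof}
For a pair $(U,S)$ of subsets of $\Z_n$, not necessarily disjoint, let
$$
h(U,S)=t\,r(U\cup S)-t|U|-|S|.
$$
We take unions, intersections, inclusions and translates of pairs componentwise. Then $h$ is submodular and invariant under translation.

If the lemma fails, there is a pair $(U_0,S_0)\subseteq(W,E)$ with $h(U_0,S_0)<0$. Choose one that is minimal under inclusion. Let $\mathbf C$ be a translate of it and let $\mathbf X$ be any pair. Either $\mathbf X\cap\mathbf C=\mathbf C$, or $h(\mathbf X\cap\mathbf C)\ge0$ by minimality. In both cases $h(\mathbf X\cap\mathbf C)\ge h(\mathbf C)$, so submodularity gives $h(\mathbf X\cup\mathbf C)\le h(\mathbf X)$. Adding the translates by $1,\ldots,w-1$ in turn, we obtain $h(U_1,S_1)<0$ for $U_1=U_0+W$ and $S_1=S_0+W$. Since $|U_1|\le2w$, Proposition~\ref{prop-basic}(3) yields
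$$
(1+t\eps)|S_1|\le t\,r(S_1)<|S_1|+2tw.
$$
Hence $|S_1|<2w/\eps$.

Take a maximal family of disjoint sets $s+W$ with $s\in S_0$. It has fewer than $2/\eps$ members, and every element of $S_0$ is at distance less than $w$ from one of the chosen $s$. Thus $W\cup S_0$ is covered by $\lceil2/\eps\rceil+1$ intervals of size at most $2w$, and it is independent by Lemma~\ref{lem-short}. As $U_0$ and $S_0$ are disjoint, $h(U_0,S_0)=(t-1)|S_0|\ge0$, a contradiction.
\end{proof}

By Edmonds' matroid partition theorem \cite{E}, Lemma~\ref{lem-density} implies that $E$ is a union of $t$ sets $B_i$ with $W\cup B_i$ independent. We need these sets to consist of few intervals, which that theorem does not guarantee. The key observation is that translation invariance forces greedily chosen bases to have this property.

\begin{lemma}\label{lem-greedy}
Let $Z\subseteq\Z_n$ and $R\subsetneq\Z_n$. Then $R$ has a basis $Y$ over $Z$ with $\partial Y\le\partial R\,(\partial Z+\partial R)$.
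\end{lemma}
\begin{proof}
First let $R=\{a,a+1,\ldots,b\}$ be an interval. Let $\Lambda(Z)$ be the set of $x\in R$ such that $e_x$ is in the span of the $e_j$ with $j\in Z\cup\{a,\ldots,x-1\}$, where the second set is empty for $x=a$. Then $Y=R\setminus\Lambda(Z)$ is a basis of $R$ over $Z$, so
$$
|\Lambda(Z)|=|R|-r(Z\cup R)+r(Z).
$$
Put $Z'=Z\cup(Z+1)$. We have $\Lambda(Z)\subseteq\Lambda(Z')$ and
$$
|\Lambda(Z')|-|\Lambda(Z)|\le r(Z')-r(Z)\le\partial Z.
$$
If $x\in\Lambda(Z)$ and $x\ne b$, then $x+1\in\Lambda(Z')$ by translation invariance. Therefore each maximal interval of $Y$ starts either at $a$ or at an element of $\Lambda(Z')\setminus\Lambda(Z)$. This gives $\partial Y\le\partial Z+1$.

In general, treat the maximal intervals of $R$ one at a time, adding each to $Z$ after it has been treated. The $i$th one contributes at most $\partial Z+i$ intervals to $Y$.
\end{proof}

It remains to find an approximate cover using only boundedly many greedy computations. For this we adapt the batch-update auction algorithm for matroid intersection of Blikstad and Tu \cite{BT}. We give the full argument.

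\begin{theorem}\label{thm-cover}
For every integer $L\ge1$, there is $K$, depending only on $t$ and $L$, for which there are sets $B_1,\ldots,B_t\subseteq E$ satisfying the following$:$
\begin{itemize}
\item[$(1)$] $W\cup B_i$ is independent for each $i$.
\item[$(2)$] $\partial B_i\le K$ for each $i$.
\item[$(3)$] $|E\setminus(B_1\cup\cdots\cup B_t)|\le2n/L$.
\end{itemize}
\end{theorem}
\begin{proof}
We maintain sets $B_i\subseteq E$ and a function $\mu:E\to\{0,\ldots,tL\}$. Put
$$
\omega_i(x)=\Big\lfloor\frac{\mu(x)+t-i}{t}\Big\rfloor,\qquad1\le i\le t.
$$
Then $\omega_t\le\omega_i\le\omega_t+1$ and $0\le\omega_i\le L$. All $\omega_i(x)$ vanish if $\mu(x)=0$, and raising $\mu(x)$ by one raises exactly one $\omega_i(x)$, by one. Write $E_{i,j}=\{x\in E\mid\omega_i(x)\ge j\}$. We keep two invariants.
\begin{itemize}
\item[(a)] For all $i$ and all $j\ge0$, the set $B_i\cap E_{i,j}$ is a basis of $E_{i,j}$ over $W$.
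\item[(b)] Every $x$ with $\mu(x)>0$ lies in at most one $B_i$.
\end{itemize}
Initially $\mu=0$, and every $B_i$ is the basis of $E$ over $W$ given by Lemma~\ref{lem-greedy}.

Call $x\in E$ \emph{uncovered} if it lies in no $B_i$. In each round, let $X$ be the set of uncovered $x$ with $\mu(x)<tL$. If $|X|\le n/L$, we stop. Otherwise we raise $\mu$ by one on $X$, and let $X_i\subseteq X$ be the set on which $\omega_i$ has risen. Mark the new data by primes. For $j=L,L-1,\ldots,0$, put
$$
R_j=\{x\in B_i\cup X_i\mid\omega_i'(x)=j\},
$$
and use Lemma~\ref{lem-greedy} to choose a basis of $R_j$ over $W\cup\bigcup_{l>j}R_l$. Let $B_i'$ be the union of these bases.

By construction, $B_i'\cap E_{i,j}'$ is a basis of $(B_i\cup X_i)\cap E_{i,j}'$ over $W$. An element of $E_{i,j}'$ outside $X_i$ belongs to $E_{i,j}$, so by (a) it is spanned by $W\cup(B_i\cap E_{i,j})$. Since $E_{i,j}\subseteq E_{i,j}'$, this shows that (a) is preserved. Invariant (b) is preserved because $B_i'\subseteq B_i\cup X_i$, the $X_i$ are disjoint, and their elements were uncovered.

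Each completed round raises $\sum_x\mu(x)$ by more than $n/L$, and this sum is at most $tLn$. So there are at most $tL^2$ completed rounds. In one round, the new sets $B_i$ and level sets of $\mu$ arise from the old ones and $W$ by a number of Boolean operations and applications of Lemma~\ref{lem-greedy} that is bounded in terms of $t$ and $L$. As $\partial W=1$, this proves (2). Part (1) is the case $j=0$ of (a).

Consider the final state. By (a) and Lemma~\ref{lem-density},
\begin{align*}
\sum_{i=1}^t\sum_{x\in B_i}\omega_i(x)&=\sum_{i=1}^t\sum_{j\ge1}\rho(E_{i,j})\ge\sum_{j\ge1}t\rho(E_{t,j})\\
&\ge\sum_{j\ge1}|E_{t,j}|=\sum_{x\in E}\omega_t(x).
\end{align*}
By (b), the left side is at most the sum of $\omega_t(x)+1$ over the covered $x$. Hence the sum of $\omega_t(x)$ over the uncovered $x$ is at most $n$. Thus at most $n/L$ uncovered elements have $\mu(x)=tL$. By the stopping rule there are at most $n/L$ other uncovered elements, which proves (3).
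\end{proof}

\section{Character sums of polynomials over affine subspaces}\label{sec3}

\subsection{Bias and Geometric Rank of Multilinear Forms}

Let $T:V^t\to\F_p$ be a multilinear form, $t\ge2$. Its \emph{bias} is the average of $\psi(T)$ over $V^t$. Averaging over the last argument first shows that this is the proportion of $(x_1,\ldots,x_{t-1})$ with $T(x_1,\ldots,x_{t-1},\cdot)=0$. Extend $T$ to $\Vb$ and define
$$
\cZ_T=\{\mathbf x\in\Vb^{\,t-1}\mid T(\mathbf x,\cdot)=0\}.
$$
The codimension of $\cZ_T$ is the \emph{geometric rank} of $T$ \cite{KMZ}. We use two known facts.

\begin{result}[{\cite[Theorem 1.5]{Lo}}]\label{res-Lovett}
If $T$ and $T'$ are $t$-linear forms on the same finite-dimensional space over $\F_p$, then $\bias(T+T')\ge\bias(T)\bias(T')$.
\end{result}

\begin{result}[{\cite[Lemma 2.1]{CM}}]\label{res-count}
Let $Q$ be a power of $p$. An irreducible affine variety over $\Fb$ of dimension $e$ and degree $\Delta$ has at most $\Delta Q^e$ points with coordinates in $\F_Q$.
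\end{result}

It is known that large geometric rank forces small bias over every finite field, see \cite{CY,MZ}. We include a short proof by field extension, following the method of those papers, to have a constant that is independent of $p$.

\begin{lemma}\label{lem-bias}
If $\codim\cZ_T=m$, then $\bias(T)\le p^{-m/t^t}$.
\end{lemma}
\begin{proof}
Let $N=(t-1)\dim V$ and $Q=p^t$. The set $\cZ_T$ is defined by forms of degree $t-1$. We can successively choose $m$ linear combinations of them over $\Fb$ whose common zero set has pure dimension $N-m$. Indeed, after $j<m$ choices no component is contained in $\cZ_T$, so a general combination vanishes identically on none of them. By B\'ezout's inequality, the degrees of the resulting components add up to at most $(t-1)^m$. Result~\ref{res-count} now shows that the proportion of $(V\otimes\F_Q)^{t-1}$ lying in $\cZ_T$ is at most $((t-1)/Q)^m\le p^{-m}$.

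This proportion is the bias of $\Tr_{\F_Q/\F_p}\circ\,T$, regarded as an $\F_p$-multilinear form on $V\otimes\F_Q$. Expand each argument in a basis of $\F_Q$ over $\F_p$. The form becomes a sum of $t^t$ forms, each a scalar multiple of $T$ applied to one $V$-component of each argument. Each summand has bias $1$ or $\bias(T)$. By Result~\ref{res-Lovett}, $\bias(T)^{t^t}\le p^{-m}$.
\end{proof}

\subsection{The Main Estimate}

We apply Lemma~\ref{lem-bias} to the $t$-fold difference of $\Tr f$. For $p=2$, this records the sums of $\Tr f$ over the $t$-dimensional flats in $A$. Each term of the difference involves only nearby Frobenius powers, which is why covers by few intervals are useful.

\begin{theorem}\label{thm-main}
For every integer $t\ge2$ and every $\eps>0$, there are $c>0$ and $C$ with the following property. Let $p$ be any prime, let $n>1$ have no prime factor up to $C$, and let $q=p^n$. Let $f\in\F_q[X]$ have degree at most $q^c$, and suppose that $\Tr f$ has algebraic degree $t$. Then
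$$
\Big|\sum_{x\in A}\psi\big(\Tr f(x)+P(x)\big)\Big|\le q^{-c}|A|
$$
for every affine subspace $A\subseteq\F_q$ with $\dim A\ge(1/t+\eps)n$ and every $P:\F_q\to\F_p$ of algebraic degree less than $t$.
\end{theorem}
\begin{proof}
Let $G$ be as in \eqref{eqn-G}. Put $\gamma=1/(16tG)$ and $L=8/\gamma$, and let $K$ be given by Theorem~\ref{thm-cover}. Set
$$
c=\min\Big\{\frac{\gamma}{16(tK+2)},\ \frac{\gamma}{2(2t)^t}\Big\},\qquad C=\frac1c.
$$
Then $n>C>16tG$. Let $w=\lfloor2\gamma n\rfloor$ and $D=\lfloor cn\rfloor+1$. We have $w\ge\gamma n$, $D\le2cn$ and $\deg f<p^D$. Consequently,
\begin{equation}\label{eqn-small}
\frac{2n}{L}\le\frac w4,\qquad2D(tK+2)\le\frac w4.
\end{equation}
Let $V$ be the linear subspace of which $A$ is a coset. The assumptions of Section~\ref{sec2} hold, and we use its notation.

\emph{Step 1: the multilinear form.} The exponents in the reduced polynomial of $\Tr f$ are obtained from exponents of $f$ by cyclically shifting their $n$ digits. So the nonzero digits of each of them lie in an interval of size $D$. The set of these exponents is closed under cyclic shifts, because $(\Tr f)^p=\Tr f$ as functions.

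A monomial of weight $s$ is a product $x^{p^{j_1}}\cdots x^{p^{j_s}}$ of $s$ additive maps. Its $t$-fold difference in directions $x_1,\ldots,x_t$ is zero if $s<t$. If $s=t$, the difference is $\sum_\sigma\prod_ix_i^{p^{j_{\sigma(i)}}}$, summed over all permutations $\sigma$ of $\{1,\ldots,t\}$. The multiplicity of each distinct term here is a product of factorials of digits, and so is nonzero modulo $p$. Hence the $t$-fold difference of $\Tr f+P$ along $V$ does not depend on the base point, and is the multilinear form
\begin{equation}\label{eqn-T}
T(x_1,\ldots,x_t)=\sum_{\mathbf j\in J}\tau_{\mathbf j}\,e_{j_1}(x_1)\cdots e_{j_t}(x_t).
\end{equation}
Here all $\tau_{\mathbf j}$ are nonzero. The set $J\subseteq\Z_n^t$ is nonempty and invariant under adding $(1,\ldots,1)$, and the entries of each $\mathbf j\in J$ lie in an interval of size $D$. Formula \eqref{eqn-T} also describes the extension of $T$ to $\Vb$. Weyl differencing, that is, $t$ applications of the Cauchy--Schwarz inequality, gives
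\begin{equation}\label{eqn-Weyl}
\Big|\frac1{|A|}\sum_{x\in A}\psi\big(\Tr f(x)+P(x)\big)\Big|^{2^t}\le\bias(T).
\end{equation}

\emph{Step 2: isolating the terms in $W$.} Take $B_1,\ldots,B_t$ from Theorem~\ref{thm-cover}. Since $W\cup B_i$ is independent, there is a subspace $V_i\subseteq\Vb$ on which all $e_j$ with $j\in B_i$ vanish, and which $x\mapsto(e_j(x))_{j\in W}$ maps isomorphically onto $\Fb^{\,W}$.

Let $\Omega$ be the set of $j\in\Z_n$ such that $\{j-D,\ldots,j+D\}$ is contained in none of $W,B_1,\ldots,B_t$. An element of $\Omega$ is uncovered, or is among the first $D$ or last $D$ elements of a maximal interval of one of these sets. Therefore
\begin{equation}\label{eqn-Omega}
|\Omega|\le2n/L+2D(tK+1).
\end{equation}
Let $V_1'$ be the subspace of $V_1$ on which all $e_j$ with $j\in\Omega$ vanish, and put
$$
\cL=V_1'\times V_2\times\cdots\times V_{t-1}.
$$
Then $\dim\cL\ge(t-1)w-|\Omega|$.

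Consider a term of \eqref{eqn-T} on $\cL\times V_t$. If $j_1\in\Omega$, its first factor vanishes. If $\{j_1-D,\ldots,j_1+D\}\subseteq B_i$, then $j_i\in B_i$ and its $i$th factor vanishes. In the remaining case, all entries of $\mathbf j$ lie in $W$. Thus only the terms with $\mathbf j\in W^t$ contribute on $\cL\times V_t$.

\emph{Step 3: the geometric rank.} Write $z_{i,j}=e_j(x_i)$ for $i<t$ and $j\in W$. These functions embed $\cL$ into an affine space of dimension $(t-1)w$. Let $D\le y<w-D$, and take $x_t\in V_t$ corresponding to the $y$th unit vector of $\Fb^{\,W}$. By Step 2, the polynomial
$$
g_y=\sum_{\mathbf j\in J,\ j_t=y}\tau_{\mathbf j}\,z_{1,j_1}\cdots z_{t-1,j_{t-1}}
$$
vanishes on $\cZ_T\cap\cL$. Note that all indices in this sum lie in $W$.

Use the lexicographic monomial order in which $z_{i,j}>z_{i',j'}$ if $i<i'$, or if $i=i'$ and $j>j'$. Since $J$ is nonempty and translation invariant, the leading monomial of $g_y$ is $\prod_{i<t}z_{i,y+s_i}$, with integers $s_i$ that do not depend on $y$. These $w-2D$ monomials involve disjoint sets of variables. A homogeneous ideal and its initial ideal have the same dimension, so
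$$
\dim(\cZ_T\cap\cL)\le(t-1)w-(w-2D).
$$
The set $\cZ_T$ is a cone, so each of its components meets $\cL$ at the origin. By the affine dimension theorem, \eqref{eqn-Omega} and \eqref{eqn-small},
\begin{align*}
\codim\cZ_T&\ge\dim\cL-\dim(\cZ_T\cap\cL)\\
&\ge w-2D-|\Omega|\ge w/2\ge\gamma n/2.
\end{align*}
Lemma~\ref{lem-bias} gives $\bias(T)\le q^{-\gamma/(2t^t)}$. The theorem follows from \eqref{eqn-Weyl} and the choice of $c$.
\end{proof}

\begin{remark}\label{rem-sharp}
The following examples show the limits of Theorem~\textup{\ref{thm-main}}.
\begin{itemize}
\item[$(1)$] The constant $1/t$ cannot be lowered for any $p>t$. Write $\F_q=\F_p(\theta)$, and let $A$ be spanned by the $\theta^i$ with $0\le i\le(n-2)/t$. Then $\dim A\ge(n-1)/t$, and $x^t$ lies in the span of $1,\ldots,\theta^{n-2}$ for all $x\in A$. So $\Tr(\alpha x^t)$, which has algebraic degree $t$, vanishes on $A$ for some $\alpha\ne0$.
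\item[$(2)$] Some condition on $n$ is needed, even if $A$ generates the whole field. Let $t\ge3$, and suppose that $t+2$ divides both $n$ and $p-1$. Put $Q=p^{n/(t+2)}$. By Kummer theory, $\F_q=\F_Q(\theta)$ with $\theta^{t+2}\in\F_Q$. Then $\theta^p\in\theta\F_Q$, so $A=\F_Q+\theta\F_Q$ is closed under $p$th powers. Every monomial of weight $t$ therefore maps $A$ into the proper subspace $\sum_{i=0}^t\theta^i\F_Q$, although $\dim A=2n/(t+2)$ and $2/(t+2)>1/t$.
\end{itemize}
\end{remark}

\section{Affine extractors and Waring's problem via character sums}\label{sec4}

For a polynomial of fixed degree prime to $p$, a sufficient dimension can be read off from the degree alone.

\begin{theorem}\label{thm-degree}
For every integer $u\ge2$ and every $\eps>0$, there are $c>0$ and $C$ with the following property. Let $p\nmid u$, let $t$ be the weight of $u$, and let $n>1$ have no prime factor up to $C$. Let $f\in\F_q[X]$ have degree $u$, and let $A$ be an affine subspace of dimension at least $(1/t+\eps)n$. Then the following hold$:$
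\begin{itemize}
\item[$(1)$] $|S_A(\alpha f)|\le q^{-c}$ for every $\alpha\in\F_q^*$.
\item[$(2)$] If $m\le cn$ and $\varphi:\F_q\to\F_p^m$ is linear and onto, then $\varphi\circ f$ is an affine extractor for dimension $(1/t+\eps)n$ with error $q^{-c/2}$.
\item[$(3)$] For every integer $s\ge1/c$, each element of $\F_q$ equals $f(a_1)+\cdots+f(a_s)$ for some $a_1,\ldots,a_s\in A$.
\end{itemize}
\end{theorem}
\begin{proof}
(1) Choose $c$ and $C$ that are valid in Theorem~\ref{thm-main} for all algebraic degrees from $2$ to $u$. Enlarge $C$ so that $n\ge2u$ and $2^{cn}\ge u$. Suppose that a cyclic shift of the digits of some $1\le v\le u$ gives $u$. All nonzero digits of $u$ and $v$ are among the lowest $u$ positions, and $n\ge2u$, so $u=vp^y$ for an integer $y$ representing the shift. Since $p\nmid u$ and $v\le u$, we get $y=0$. Thus $X^u$ occurs in the reduced polynomial of $\Tr(\alpha f)$, and the algebraic degree lies between $t$ and $u$. Also $t\ge2$, because $u$ is not a power of $p$. Now apply Theorem~\ref{thm-main}.

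(2) Each nonzero linear combination of the coordinates of $\varphi\circ f$ has the form $\Tr(\alpha f)$ with $\alpha\ne0$. By (1), Parseval's identity and the Cauchy--Schwarz inequality, the statistical distance from uniform is at most $\frac12p^{m/2}q^{-c}\le q^{-c/2}$.

(3) By orthogonality of characters and (1), the number of representations of a given element is at least $q^{-1}|A|^s(1-(q-1)q^{-cs})$, which is positive.
\end{proof}

Taking $u=1+p+\cdots+p^d$, which has weight $d+1$, we obtain the following statement about the functions \eqref{eqn-BK}.

\begin{corollary}\label{cor-BK}
Fix a prime $p$, an integer $d\ge1$ and $\eps>0$. There are $c>0$ and $C$ such that the following holds whenever $n>1$ has no prime factor up to $C$. For every $m\le cn$ and every surjective linear map $\varphi:\F_{p^n}\to\F_p^m$, the map
$$
x\mapsto\varphi\big(x^{1+p+\cdots+p^d}\big)
$$
is an affine extractor for dimension $(\frac1{d+1}+\eps)n$ with error $p^{-cn/2}$.
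\end{corollary}

\begin{remark}
With $m=1$ and $\eps<1/(d(d+1))$, Corollary~\textup{\ref{cor-BK}} gives the extractor property conjectured in \textup{\cite{BK}} for all $n$ without small prime factors, and in particular for all large primes $n$. The dimension it requires is smaller than the conjectured one by a constant fraction of $n$.
\end{remark}

\section{Concluding remarks}\label{sec5}

We have shown that, when $n$ has no small prime factor, the trace of a polynomial of low degree and algebraic degree $t$ is equidistributed, with a power saving, on all affine subspaces of any fixed rate above $1/t$. The main tool was a version of matroid covering in which the parts consist of few intervals. The following questions remain open.
\begin{itemize}
\item[$(1)$] Remark~\ref{rem-sharp}(1) requires $p>t$. For $t\ge3$ and a fixed $p\le t$, we do not know whether $1/t$ is optimal. What is the true threshold for $\Tr(x^{2^t-1})$ over $\F_{2^n}$ with $n$ prime?
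\item[$(2)$] Our constants are poor. Which prime factors of $n$ must really be excluded, and how large can the saving and the degree of $f$ be?
\item[$(3)$] The proof needs bounded algebraic degree. Is $\Tr(x^{-1})$ equidistributed on all affine subspaces of some rate below $1/2$ when $n$ is prime?
\end{itemize}

\end{document}
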